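\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\op}{{\overline p}}
\newcommand{\tN}{\widetilde N}
\newcommand{\bN}{\widetilde{\mathbf N}}
\newcommand{\bA}{\widetilde{\mathbf A}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\uR}{\underline{\mathbf R}}
\newcommand{\IH}{\mathscr H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\tc}{\mathtt c}
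\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Wh}{\mathrm{Wh}}

\title{Blown-up cochains and Deligne's sheaves on arbitrary filtered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved that the sheaf of blown-up intersection cochains of a pseudomanifold is Deligne's sheaf. We give a necessary and sufficient local condition for this to hold on an arbitrary filtered space, over any commutative ring. The comparison respects the perverse $E_\infty$-structures. The condition holds for Quinn's homotopically stratified spaces with locally contractible strata, and for polyhedra filtered by arbitrary subpolyhedra. It fails for a wild line in $\R^4$. Finally, replacing singular simplices by small sequences of points, we obtain flasque sheaves of blown-up cochains which realize Deligne's sheaves on every filtered space.
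\end{abstract}

\maketitle

\tableofcontents

Let $R$ be a commutative ring and $X$ a topological space. The constant sheaf $\uR$ has two classical models by cochains. Godement's canonical resolution \cite{God} is available on every space. The sheaf of singular cochains is a resolution exactly when
\[
{\varinjlim}_{U\ni x}\,H^*(U,x;R)=0\quad\text{for every }x\in X.
\]
In that case singular cohomology is sheaf cohomology, and Sella \cite{Sel} and Petersen \cite{Pet} have shown that no paracompactness is needed. This paper establishes the counterparts of these facts in intersection cohomology.

\medskip
\paragraph{\bf Deligne's sheaves and singular spaces}
When $X$ is filtered and $\op$ is a perversity, the role of $\uR$ is played by Deligne's sheaf $\bQ_\op$ \cite{GM,Fr2}. It is built by successive direct images and truncations, so it makes sense on any filtered space. Its comparison with singular theories, however, has relied on the geometry of neighbourhoods of strata. Conical charts are used on pseudomanifolds. Friedman \cite{Fr1} treats singular intersection chains on Quinn's manifold homotopically stratified spaces \cite{Qui} by assuming the existence of enough approximate tubular neighbourhoods.

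\medskip
\paragraph{\bf Blown-up cochains}
The complexes $\tN^*_\op(X;R)$ of Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST1,CST2} are also defined on any filtered space, and they carry cup products at the cochain level. The main theorem of \cite{CST3} states that their sheafification $\bN_\op$ is isomorphic to $\bQ_\op$ in the derived category, compatibly with products, when $X$ is a pseudomanifold and $R$ a principal ideal domain. Homotopically stratified spaces are explicitly left aside there. Still on pseudomanifolds, Friedman and McClure \cite{FM} compare the various products, and Chataur and Cirici \cite{CC} characterize Deligne's sheaves as perverse $E_\infty$-algebras.

\medskip
\paragraph{\bf Outline}
Section~\ref{sec:recall} fixes the definitions and recalls the formal side of Deligne's construction. In Section~\ref{sec:face} we describe the effect on blown-up cochains of removing the deepest level of the filtration. The description is combinatorial and replaces all use of charts. It shows that Deligne's attaching axiom holds on \emph{every} filtered space. In Section~\ref{sec:singular} we deduce Theorem~\ref{thm:A}:
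\begin{quote}\em
On any filtered space there is a canonical multiplicative comparison $\bQ_\op\to\bN_\op$. It is an isomorphism if and only if $\varinjlim H^*(U,x;R)=0$ at each regular point $x$, and $\varinjlim\IH^k_\op(U;R)=0$ for $k>\op(x)$ at each singular point $x$.
\end{quote}
Here the limits are over the open neighbourhoods $U$ of $x$. Theorem~\ref{thm:B} gives a geometric condition, independent of $\op$ and $R$:
\begin{quote}\em
The comparison is an equivalence of perverse $E_\infty$-algebras if small neighbourhoods of each point can be contracted to it without changing level before the last instant.
\end{quote}
This covers homotopically stratified spaces with locally contractible strata, with no hypothesis of dimension, local compactness or tubular neighbourhoods. It also covers arbitrary filtrations of polyhedra by subpolyhedra, for which $\bQ_\op$ need not be locally constant along the strata.

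One would like to have no hypothesis at all. For singular cochains this is impossible, even if the space and its strata are manifolds. Section~\ref{sec:wild} proves Theorem~\ref{thm:C}:
\begin{quote}\em
There is a filtration of $\R^4$ by one closed line for which $\IH^2_{\ov0}(\R^4;R)=R$ and $\mathbb H^2(\R^4;\bQ_{\ov0})=0$.
\end{quote}
The defect lies in the singular simplices, not in the blow-up. In Section~\ref{sec:small} we apply the same blow-up to small sequences of points and obtain Theorem~\ref{thm:D}:
\begin{quote}\em
On every filtered space, the resulting blown-up cochains form flasque sheaves which are equivalent to Deligne's sheaves as perverse $E_\infty$-algebras.
\end{quote}

\medskip
Throughout, $R$ is a non-zero \textbf{commutative ring}, omitted from the notation. Complexes are non-negatively graded, apart from operads and mapping cones.

\section{Filtered spaces and Deligne's sheaves}\label{sec:recall}

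\begin{quote}
We set up perversities and perverse algebras on a general filtered space. We then state the comparison with Deligne's sheaves in the form needed later.
\end{quote}

\subsection{Topological background}

\begin{definition}
A \textbf{filtered space} is a Hausdorff space $X$ with closed subsets
\[
\emptyset=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_n=X.
\]
We write $Z_m=X_m\setminus X_{m-1}$ and $U_m=X\setminus X_{m-1}$. The points of $Z_m$ have \textbf{level} $m$. Those of level $n$ are \textbf{regular}, and the others \textbf{singular}. A \textbf{perversity} is a map $\op\colon X\to\Z$ which is locally constant on each $Z_m$ and zero on $Z_n$.
\end{definition}

Any function of the codimension $n-m$ which vanishes at $0$ defines a perversity. If the $Z_m$ are locally connected, as in a pseudomanifold, a perversity is just a function on the singular strata, as in \cite{CST3}. Open subsets carry the induced filtration and perversity. An open neighbourhood $U$ of $x\in Z_m$ is \textbf{adapted} to $\op$ if $U\subset U_m$ and $\op$ is constant on $U\cap Z_m$. Adapted neighbourhoods form a basis at $x$.

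\subsection{Perverse structures}

Let $\cE$ be the Barratt--Eccles operad. It is an $E_\infty$-operad in cohomological degrees $\le0$, whose degree zero part is the associative operad. It has a counital diagonal $\cE\to\cE\otimes\cE$, and it acts naturally on normalized simplicial cochains, extending the cup product \cite{BF}.

\begin{definition}
A \textbf{perverse algebra} is a functor $\op\mapsto F_\op$ from the poset of perversities to complexes of modules or of sheaves, with natural operations
\[
\cE(r)\otimes F_{\op_1}\otimes\dots\otimes F_{\op_r}\longrightarrow F_{\op_1+\dots+\op_r}
\]
satisfying the axioms of an operad action. A \textbf{weak morphism} is a zigzag of morphisms of perverse algebras whose backward arrows are quasi-isomorphisms in each perversity. It is an \textbf{equivalence} if the forward arrows are so too.
\end{definition}

Keeping only the degree zero operations gives a perverse differential graded algebra in the sense of \cite{Hov,CST3}. An ordinary $\cE$-algebra, such as $\uR$, is viewed as a constant perverse algebra.

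Let $G\bF$ be the total normalized complex of the cosimplicial Godement resolution of $\bF$. It consists of flasque sheaves, and $\bF\to G\bF$ is a natural quasi-isomorphism. The cosimplicial resolution is lax symmetric monoidal. Totalization turns an action of $\cE$ into an action of $\cE\otimes\mathcal Z$, where $\mathcal Z$ is the Eilenberg--Zilber operad \cite{HS}. The action on cochains gives a map $\cE\to\mathcal Z$. Using the diagonal, $G$ therefore takes perverse algebras to perverse algebras, and $\bF\to G\bF$ is a morphism; see \cite[Sections 2 and 5]{CC}.

\subsection{Deligne's sheaves}

Let $m<n$ and let $j_m\colon U_{m+1}\to U_m$ be the inclusion. For a complex $\bF$ on $U_m$, let $\tau^m_\op\bF\subset\bF$ consist of the sections whose germ at each $x\in Z_m$ lies in $\tau_{\le\op(x)}\bF_x$. Its stalk is $\tau_{\le\op(x)}\bF_x$ for $x\in Z_m$, and $\bF_x$ elsewhere. Since $\cE$ lives in degrees $\le 0$, the family $\tau^m_\op\bF_\op$ is a perverse subalgebra of any perverse algebra $\bF_\bullet$.

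\begin{definition}
Put $\bQ^{(n)}_\op=\uR$ on $U_n$, and $\bQ^{(m)}_\op=\tau^m_\op\, j_{m*}G\bQ^{(m+1)}_\op$ on $U_m$. \textbf{Deligne's sheaf} is $\bQ_\op=\bQ_\op^{(0)}$.
\end{definition}

The family $\bQ_\bullet$ is a perverse algebra. On a pseudomanifold, $\bQ_\op$ is the sheaf of \cite{Fr2,CST3}. We consider two conditions on a complex $\bF$ of sheaves on $X$.
\begin{itemize}
\item[$(S)_\op$] For each $x\in X$, $H^k(\bF_x)=0$ if $k>\op(x)$.
\item[$(A)_\op$] For each $m<n$ and $x\in Z_m$, the map $H^k(\bF_x)\to\varinjlim_{U\ni x}\mathbb H^k(U\setminus X_m;\bF)$ is bijective for $k\le\op(x)$ and injective for $k=\op(x)+1$.
\end{itemize}
By construction, $\bQ_\op$ satisfies $(S)_\op$. The next proposition follows the induction of \cite{GM} and its multiplicative form in \cite{CC}. We include the proof because neither constructibility nor $(S)_\op$ is assumed.

\begin{proposition}\label{prop:compare}
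Let $\bF_\bullet$ be a perverse algebra of sheaves on $X$, each $\bF_\op$ satisfying $(A)_\op$. Let $u\colon\uR\to\bF_\bullet|_{Z_n}$ be a morphism.
\begin{enumerate}[\rm(i)]
\item The morphism $u$ extends to a weak morphism $\kappa\colon\bQ_\bullet\to\bF_\bullet$.
\item If $u_\op$ is a quasi-isomorphism and $\bF_\op$ satisfies $(S)_\op$, all the arrows of $\kappa$ are quasi-isomorphisms in perversity $\op$.
\item The induced morphism $\kappa_\op$ in the derived category $\cD(X)$ is the only extension of $u_\op$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bF^{(m)}=\bF|_{U_m}$ and $T_m=\tau^m j_{m*}G$. The functor $T_m$ preserves quasi-isomorphisms in each perversity. Starting from $\kappa^{(n)}=u$, define $\kappa^{(m)}$ as the zigzag
\[
\bQ^{(m)}=T_m\bQ^{(m+1)}\xrightarrow{\;T_m\kappa^{(m+1)}\;}T_m\bF^{(m+1)}
\xleftarrow{\;a\;}\tau^m\bF^{(m)}\xrightarrow{\;b\;}\bF^{(m)}.
\]
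The arrow $a$ is a quasi-isomorphism by $(A)_\op$. Over $U_{m+1}$ this zigzag is identified with $\kappa^{(m+1)}$ through the natural map $\mathrm{id}\to G$. This proves (i). Under $(S)_\op$ the arrow $b$ is a quasi-isomorphism too, and (ii) follows by induction.

For (iii), fix $\op$ and let $i\colon Z_m\to U_m$ be the inclusion. The cone of $\bF^{(m)}\to Rj_{m*}\bF^{(m+1)}$ has the form $i_*\mathbf C$. The space $Z_m$ is the disjoint union of the open sets on which $\op$ takes a given value $p$. On such a set, $\mathbf C$ has cohomology in degrees $>p$, and $i^*\bQ^{(m)}$ has cohomology in degrees $\le p$. Hence $\Hom(\bQ^{(m)},i_*\mathbf C[k])=0$ for $k\le0$. It follows that restriction
$\Hom(\bQ^{(m)},\bF^{(m)})\to\Hom(\bQ^{(m+1)},\bF^{(m+1)})$ is bijective for each $m<n$.
\end{proof}

\section{Blown-up cochains of filtered face sets}\label{sec:face}

\begin{quote}
This section contains no topology. Proposition~\ref{prop:remove} will give the attaching condition, and Proposition~\ref{prop:cone} the support condition.
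\end{quote}

\subsection{Cells and allowable cochains}

We use the setting of \cite{CST1}. A \textbf{filtered face set} $K$ is a semi-simplicial set whose vertices have levels in $\{0,\dots,n\}$, non-decreasing along each simplex. A simplex $\sigma$ thus decomposes by levels as $\Delta_0*\dots*\Delta_n$. It is \textbf{regular} if $\Delta_n\ne\emptyset$. A perversity on $K$ is an integer function on the vertices, zero in level $n$, and equal on adjacent vertices of the same level. We write $\op(\Delta_i)$ for its value on a non-empty $\Delta_i$. Maps preserve levels and perversities.

\begin{definition}
A \textbf{cell} of $K$ is a regular simplex $\sigma$ together with a prism
\[
F_0\times\dots\times F_{n-1}\times\Delta_n,
\]
where each $F_i$ is either the cone $\tc\Delta_i$ or, if $\Delta_i\neq\emptyset$, the simplex $\Delta_i$. The cone on $\emptyset$ is a point. The cell is \textbf{bad} if, for some $i<n$,
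\[
F_i=\Delta_i\quad\text{and}\quad\dim(F_{i+1}\times\dots\times F_{n-1}\times\Delta_n)>\op(\Delta_i).
\]
\end{definition}

Each face of the prism is a cell supported by a face of $\sigma$. So the functions from cells to $R$ form a complex $\tN^*(K)$, with $\delta\omega=\omega\circ\partial$. A cochain is \textbf{allowable} if it vanishes on the bad cells. The \textbf{blown-up intersection complex} $\tN^*_\op(K)$ consists of the $\omega$ such that $\omega$ and $\delta\omega$ are allowable. Its cohomology is $\IH^*_\op(K)$. If all vertices have level $n$, this is ordinary cohomology.

Up to sign conventions, this is the definition of \cite{CST2,CST3} written in a basis. Indeed, a cochain is a family, compatible with faces, of elements
\[
\omega_\sigma\in\tN^*_\sigma=N^*(\tc\Delta_0)\otimes\dots\otimes N^*(\tc\Delta_{n-1})\otimes N^*(\Delta_n).
\]
For $i<n$ with $\Delta_i\neq\emptyset$, restrict the factor $\tc\Delta_i$ to $\Delta_i$. This maps $\tN^*_\sigma$ to a tensor product $A\otimes B$, where $B$ collects the factors of index $>i$. The cochain is allowable exactly when all these images of the $\omega_\sigma$ lie in $A\otimes B^{\le\op(\Delta_i)}$.

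The operad $\cE$ acts on $\tN^*_\sigma$ through its diagonal, and the maps to $A\otimes B$ are morphisms of algebras. As $\cE$ lives in degrees $\le0$, an operation sends $\op_j$-allowable cochains to a $(\sum\op_j)$-allowable cochain. By the Leibniz rule, $\tN^*_\bullet(K)$ is a perverse algebra, natural in $K$, whose product is the cup product of \cite{CST2}. See also \cite{Raz} for this structure.

\subsection{Removing the lowest level}

Let $m<n$, and suppose that $K$ has no vertex of level $<m$. Let $S\subset K$ consist of the simplices all of whose vertices have level $m$. Let $K'\subset K$ consist of those with no vertex of level $m$.

For $s\in S$, the \textbf{link} $L(s)$ is the following filtered face set. Its $b$-simplices are the simplices of $K$ having $s$ as their face $\Delta_m$ and having $b+1$ further vertices. Its face operators delete one of these further vertices, from which it also inherits levels and perversity. Deleting a vertex of $s$, or all of $s$, gives maps $L(s)\to L(d_is)$ and $L(s)\to K'$. Links of this kind serve in \cite{CST4} to compare simplicial and singular cochains.

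We obtain three systems of complexes on $S$,
\[
N(s)=\tN^*_\op(L(s)),\qquad T(s)=\tau_{\le\op(s)}N(s),\qquad M(s)=N(s)/T(s).
\]
Let $C^*(S;M)$ be the total complex of $\prod_{s\in S_a}M(s)^b$. Its differential is $D=d+(-1)^a\delta$, where $d$ is the alternating sum of the cofaces. Its cohomology is $H^*(S;M)$. We use the same notation for $N$ and $T$. The maps $L(s)\to K'$, for $s\in S_0$, give a chain map $\eta$ from $\tN^*_\op(K')$ to $C^*(S;N)$, and hence to $C^*(S;M)$.

\begin{proposition}\label{prop:remove}
Let $r\colon\tN^*_\op(K)\to\tN^*_\op(K')$ be the restriction.
\begin{enumerate}[\rm(i)]
\item The map $r$ is onto. As a graded module its kernel is naturally a product $\prod_{s\in S}E(s)$, where $E(s)$ depends only on $\dim s$, $\op(s)$ and $L(s)$.
\item There is a natural long exact sequence
\[
\cdots\to\IH^k_\op(K)\xrightarrow{r}\IH^k_\op(K')\xrightarrow{\eta}H^k(S;M)\to\IH^{k+1}_\op(K)\to\cdots
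\]
\item If $\op$ has constant value $p$ on $S$, then $r$ is bijective on cohomology in degrees $\le p$, and injective in degree $p+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are three kinds of cells in $K$: the cells of $K'$, the cells $s\times z$, and the cells $\tc s\times z$, where $s\in S$ and $z$ is a cell of $L(s)$. Write a cochain accordingly as $(\omega',\alpha,\beta)$, with components $\alpha_s,\beta_s\in\tN^*(L(s))$. Orient $\tc s$ with its apex first. Then $\partial\tc s=s-\tc\partial s$, where $\tc\partial s$ means the apex if $\dim s=0$. Therefore
\begin{equation}\label{eq:diff}
\delta(\omega',\alpha,\beta)=(\delta\omega',\;D\alpha,\;\alpha-\eta\omega'-D\beta),
\end{equation}
with $D$ and $\eta$ given by the same formulas as above.

The cell $\tc s\times z$ is bad exactly when $z$ is bad. The cell $s\times z$ is bad exactly when $z$ is bad or $\dim z>\op(s)$. So $(\omega',\alpha,\beta)$ is allowable if and only if $\omega'$, $\alpha_s$ and $\beta_s$ are allowable and each $\alpha_s$ vanishes in degrees $>\op(s)$.

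The operators $d$ and $\eta$ are induced by maps of face sets, and $\op(d_is)=\op(s)$. Hence, for an allowable cochain, the terms $d\alpha$, $d\beta$, $\alpha$ and $\eta\omega'$ of \eqref{eq:diff} satisfy the required conditions automatically. Its coboundary is thus allowable if and only if $\delta\omega'$, $\delta\alpha_s$ and $\delta\beta_s$ are allowable and each $\delta\alpha_s$ vanishes in degrees $>\op(s)$. We conclude that
\[
\tN^k_\op(K)=\tN^k_\op(K')\oplus C^k(S;T)\oplus C^{k-1}(S;N),
\]
with the differential \eqref{eq:diff}. This proves (i).

The elements $(0,\alpha,\beta)$ with $\alpha,\beta\in C^*(S;T)$ form a subcomplex. It is acyclic, being the mapping fibre of an identity map. The quotient is the mapping fibre of $\eta\colon\tN^*_\op(K')\to C^*(S;M)$, which gives (ii).

In (iii), each $M(s)$ has cohomology only in degrees $>p$. Products of modules are exact, so the spectral sequence of the first quadrant double complex gives $H^k(S;M)=0$ for $k\le p$. Now apply (ii).
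\end{proof}

\subsection{Cones}

Let $m\le n$. Suppose that $K$ has no vertex of level $<m$, and that $\op$ takes the value $p$ on all its vertices of level $m$, with $p=0$ if $m=n$. Let $w*K$ be obtained by adding a vertex $w$, of level $m$ and perversity $p$, and a simplex $w*\sigma$ with first vertex $w$ for each $\sigma\in K$. Note that $K$ may already contain simplices of level $m$.

\begin{proposition}\label{prop:cone}
We have $\IH^k_\op(w*K)=0$ for $k>p$. If $m=n$, then also $\IH^0_\op(w*K)=R$.
\end{proposition}

\begin{proof}
For $m=n$ this is the ordinary cohomology of a cone. Let $m<n$, and apply Proposition~\ref{prop:remove} to $w*K$. Its part of level $m$ is $w*S$, and $(w*K)'=K'$. Deleting $w$ identifies $L(w)$ with $K'$, and $L(w*s)$ with $L(s)$. Consider the surjection
\[
C^*(w*S;M)\longrightarrow M(w).
\]
On its kernel we have $(d\phi)(w*s)=\phi(s)-\sum_i(-1)^i\phi(w*d_is)$, the sum being zero if $\dim s=0$. So this kernel is the mapping fibre of the identity of $C^*(S;M)$, and it is acyclic. Thus $\eta$ is identified in cohomology with the quotient map
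\[
\tN^*_\op(K')\longrightarrow\tN^*_\op(K')/\tau_{\le p}\tN^*_\op(K').
\]
It is onto in all degrees of cohomology, and injective in degrees $>p$. The long exact sequence gives the result.
\end{proof}

\section{The sheaf of blown-up singular cochains}\label{sec:singular}

\begin{quote}
We show that blown-up cohomology is always the hypercohomology of its sheaf. We then prove the criterion of Theorem~\ref{thm:A}, and verify it for large classes of spaces in Theorem~\ref{thm:B}.
\end{quote}

\subsection{Hypercohomology}

Let $\Sing(X)$ be the filtered face set of the maps $\sigma\colon\Delta_0*\dots*\Delta_n\to X$ such that $\sigma^{-1}(X_i)=\Delta_0*\dots*\Delta_i$ for each $i$. The set $\sigma^{-1}(Z_i)$ is connected, so a perversity on $X$ induces one on $\Sing(X)$. By definition, $\tN^*_\op(X)=\tN^*_\op(\Sing(X))$.

Let $\bN_\op$ be the sheaf associated with $U\mapsto\tN^*_\op(U)$. The limit over open covers used in \cite{CST3} has the same stalks as this presheaf, so it defines the same sheaf. We use two results of \cite{CST2}, valid for any filtered space, perversity and commutative ring.
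\begin{itemize}
\item \textbf{Small simplices} \cite[Corollary 9.8]{CST2}. Let $K\subset\Sing(X)$ consist of the simplices contained in some member of a given open cover. Then $\tN^*_\op(X)\to\tN^*_\op(K)$ is a quasi-isomorphism.
\item \textbf{Product with a line} \cite[Theorem D]{CST2}. The projection induces an isomorphism $\IH^*_\op(X)\cong\IH^*_\op(X\times\R)$. This is needed only in Section~\ref{sec:wild}.
\end{itemize}

\begin{proposition}\label{prop:descent}
For every open subset $V$ of a filtered space, $\tN^*_\op(V)\to\Gamma(V;G\bN_\op)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We follow the principle of \cite{Pet}. Say that a bounded below complex of presheaves $P$ \emph{satisfies descent} if $P(V)\to\check C^*(\cV;P)$ is a quasi-isomorphism for every open cover $\cV$ of every open set $V$. This property is stable under extensions, mapping cones and sectionwise quasi-isomorphisms. It holds for bounded below complexes of flasque sheaves.

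\emph{Step 1.} We show by descending induction on $m$ that $P_m(U)=\tN^*_\op(U\cap U_m)$ satisfies descent. For $m=n$ this is the classical statement for singular cochains. Let $m<n$. We may assume $X=U_m$, and we put $Y=U_{m+1}$. By Proposition~\ref{prop:remove}(i) there is an exact sequence of presheaves
\[
0\to E\to P_m\to P_{m+1}\to0.
\]
It suffices to treat $E$. Set $E^+(U)=E(U\cup Y)$.

Let $K$ be the face set of small simplices for the cover $\{U,Y\}$ of $U\cup Y$. Then $K'=\Sing(Y)$, and the simplices of $K$ with a vertex of level $m$ lie in $U$. Hence the kernel of $\tN^*_\op(K)\to\tN^*_\op(Y)$ is $E(U)$. By the theorem of small simplices and the five lemma, $E^+(U)\to E(U)$ is a quasi-isomorphism. So it suffices to treat $E^+$.

If $s$ is a simplex of $U\cap Z_m$, its link in $\Sing(U\cup Y)$ is its link in $\Sing(X)$. Therefore
\[
E^+(U)=\prod_{s\subset U\cap Z_m}E(s),
\]
with factors independent of $U$. Let $\cV$ be a cover of a non-empty open set $V$. In each degree, the \v Cech complex of $E^+$ is a product over $s$. The factor of $s$ is the cochain complex of the full simplex on the set $\{W\in\cV\mid s\subset W\}$, with coefficients in $E(s)$. So the \v Cech complex is a resolution of $\prod E(s)$, the product being taken over the $\cV$-small simplices $s$.

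This last complex is the kernel of $\tN^*_\op(K)\to\tN^*_\op(Y)$, where now $K$ consists of the small simplices for the cover $\{W\cup Y\mid W\in\cV\}$ of $V\cup Y$. A second use of the theorem of small simplices shows that $E^+(V)$ maps to it by a quasi-isomorphism. This completes Step 1.

\emph{Step 2.} Let $C$ be the cone of the map of presheaves $P_0\to G\bN_\op$. It is bounded below, satisfies descent, and has acyclic stalks. Suppose that some $C(V)$ is not acyclic, and let $k$ be the least degree in which some $C(V)$ has cohomology. By descent and the minimality of $k$, the map $H^k(C(V))\to\prod_{W\in\cV}H^k(C(W))$ is injective for every cover $\cV$. But each class vanishes on the members of some cover. This is a contradiction.
\end{proof}

\subsection{Deligne's sheaves and singular cochains}

On $Z_n$, the sheaf $\bN_\op$ is the sheaf of singular cochains. Let $u\colon\uR\to\bN_\bullet|_{Z_n}$ be the inclusion of the constants.

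\begin{theorem}\label{thm:A}
Let $X$ be any filtered space. For every perversity $\op$, the sheaf $\bN_\op$ satisfies $(A)_\op$, and $\IH^*_\op(X)\cong\mathbb H^*(X;\bN_\op)$. There is a weak morphism of perverse algebras $\kappa\colon\bQ_\bullet\to\bN_\bullet$, and $\kappa_\op$ is the only extension of $u$ in $\cD(X)$. For a given $\op$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item The morphism $\kappa_\op$ is an isomorphism in $\cD(X)$.
\item The sheaves $\bN_\op$ and $\bQ_\op$ are isomorphic in $\cD(X)$.
\item At each regular point $x$ we have $\varinjlim_{U\ni x}H^*(U,x)=0$, and at each singular point $x$ we have $\varinjlim_{U\ni x}\IH^k_\op(U)=0$ for all $k>\op(x)$.
\end{enumerate}
If they hold for all $\op$, then $\kappa$ is an equivalence.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:descent} identifies $\IH^*_\op(U)$ with $\mathbb H^*(U;\bN_\op)$, naturally in $U$. So the attaching map at a singular point $x\in Z_m$ is the direct limit of the restrictions
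\[
\IH^*_\op(U)\to\IH^*_\op(U\setminus X_m)
\]
over the adapted neighbourhoods $U$ of $x$. Since $\Sing(U)'=\Sing(U\setminus X_m)$, Proposition~\ref{prop:remove}(iii) gives $(A)_\op$. Proposition~\ref{prop:compare} then provides $\kappa$ and its uniqueness.

Condition (c) says that $u$ is a quasi-isomorphism and that $(S)_\op$ holds. By Proposition~\ref{prop:compare}(ii), it implies (a), and also the last assertion. Clearly (a) implies (b). Assume (b). Then $(S)_\op$ holds. At a regular point, the module $R\oplus\varinjlim H^0(U,x)$ is isomorphic to $R$. Its second summand vanishes, because a surjective endomorphism of $R$ is injective. This gives (c).
\end{proof}

\subsection{Conical contractions}

The next notion is a pointwise form of Quinn's nearly stratum-preserving deformations \cite{Qui}.

\begin{definition}
A filtered space is \textbf{locally conically contractible} if every open neighbourhood $V$ of every point $x$ contains an open neighbourhood $U$ of $x$ admitting a map $H\colon U\times[0,1]\to V$ such that, for all $y\in U$,
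\[
H(y,0)=x,\qquad H(y,1)=y,\qquad H(y,t)\text{ has the level of $y$ for }t>0.
\]
\end{definition}

With a single level, this is ordinary local contractibility. We also recall that a metrizable space, with a locally finite partition into locally closed strata satisfying the frontier condition, is \textbf{homotopically stratified} \cite{Qui,Hug} if the following hold whenever $S\ne S'$ are strata with $S\subset\ov{S'}$.
\begin{itemize}
\item A neighbourhood of $S$ in $S\cup S'$ deforms into $S$, relative to $S$, the points of $S'$ staying in $S'$ until the last instant.
\item Evaluation at $0$ is a fibration from $\{\gamma\mid\gamma(0)\in S,\ \gamma(]0,1])\subset S'\}$ to $S$.
\end{itemize}

\begin{theorem}\label{thm:B}
If $X$ is locally conically contractible, then $\kappa\colon\bQ_\bullet\to\bN_\bullet$ is an equivalence of perverse algebras. In particular, $\tN^*_\bullet(X)$ and $\Gamma(X;G\bQ_\bullet)$ are equivalent perverse algebras, and
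\[
\IH^*_\op(X)\cong\mathbb H^*(X;\bQ_\op)\quad\text{for every }\op.
\]
The hypothesis holds in each of the following cases.
\begin{enumerate}[\rm(1)]
\item Each point has an open neighbourhood of the form $B\times\mathring\tc L$ and lies in $B\times\{\mathrm{apex}\}$. Here $B$ is locally contractible, $L$ is an arbitrary filtered space, and the filtration is the conical one. This includes pseudomanifolds and CS sets.
\item The space $X$ and the closed subsets $X_i$ are unions of open simplices of a locally finite simplicial complex. By triangulation \cite{Hir}, this includes semi-algebraic sets filtered by arbitrary closed semi-algebraic subsets.
\item The space $X$ is homotopically stratified with locally contractible strata, and each $X_i$ is a closed union of strata.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x\in Z_m$, let $V$ be an adapted neighbourhood of $x$, and choose $U$ and $H$ as in the definition. For $\sigma\colon\Delta\to U$ in $\Sing(U)$, define
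\[
\widehat\sigma\colon w*\Delta\to V,\qquad \widehat\sigma\big((1-t)w+tz\big)=H(\sigma(z),t).
\]
The preimage of $X_i$ under $\widehat\sigma$ is $w*\sigma^{-1}(X_i)$ for $i\ge m$, and is empty for $i<m$. The construction commutes with faces. So the inclusion $\Sing(U)\to\Sing(V)$ factors through $w*\Sing(U)$.

By Proposition~\ref{prop:cone}, the map $\IH^k_\op(V)\to\IH^k_\op(U)$ is zero for $k>\op(x)$. If $x$ is regular, its image in degree $0$ consists of the constants. Thus condition (c) of Theorem~\ref{thm:A} holds for every $\op$. The statement on global sections follows from Proposition~\ref{prop:descent}. It remains to examine the three cases.

(1) Use $H((b,[l,r]),t)=(g(b,t),[l,tr])$, where $g$ is a local contraction of $B$ with $g(b,1)=b$. This works for both the quotient and the teardrop topology on the cone.

(2) The points of $X$ whose open simplex has $x$ in its closure form a neighbourhood of $x$. On it, put $H(y,t)=(1-t)x+ty$. For $t>0$ this point lies in the open simplex of $y$. Since $H(x,t)=x$ for all $t$, small neighbourhoods of $x$ stay in a given $V$.

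(3) Let $S$ be the stratum of $x$. The strata whose closure contains $S$ are finite in number. Their union is open and homotopically stratified, and $S$ is closed in it. We replace $X$ by this union.

Let $P$ be the space of paths $\gamma$ in $X$ such that $\gamma(0)\in S$ and $\gamma(]0,1])$ lies in a single stratum, possibly $S$. We use the two main results of Hughes \cite{Hug}, namely stratified forward tameness and the stratified fibration property of $P\to S$. Here they say the following.
\begin{itemize}
\item There are a neighbourhood $O$ of $S$ and a map $\rho\colon O\to P$ with $\rho(y)(1)=y$, such that $\rho(y)$ is a constant path for $y\in S$.
\item Evaluation at $0$, from $P$ to $S$, has the homotopy lifting property, with lifts along which the stratum of $\gamma(1)$ does not change.
\end{itemize}

Given $V$, choose a neighbourhood $B$ of $x$ in $S$ and a homotopy $g_t\colon B\to V\cap S$ from the inclusion to the constant map at $x$. Choose an open neighbourhood $U\subset O$ of $x$ such that, for $y\in U$, the path $\rho(y)$ lies in $V$ and starts in $B$. Lifting gives $\Phi\colon U\times[0,1]\to P$ with
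\[
\Phi(y,0)=\rho(y),\qquad\Phi(y,t)(0)=g_t(\rho(y)(0)),
\]
and with $\Phi(y,t)(s)$ in the stratum of $y$ for $s>0$.

All the starting points $\Phi(y,t)(0)$ lie in $V$. By compactness of $[0,1]$ and a partition of unity on the metrizable space $U$, there is a continuous $\lambda\colon U\to\,]0,1]$ such that $\Phi(y,t)(s)\in V$ for all $t$ and all $s\le\lambda(y)$. Define $H(y,-)$ to be the path $\Phi(y,t)(s)$, as $(t,s)$ runs along the polygonal line with successive vertices
\[
(1,0),\quad(1,\lambda(y)),\quad(0,\lambda(y)),\quad(0,1).
\]
This path goes from $x$ to $y$ inside $V$. It lies in the stratum of $y$ after the initial instant, as required.
\end{proof}

\section{A wild line}\label{sec:wild}

\begin{quote}
We express the criterion of Theorem~\ref{thm:A} at an isolated singularity in terms of ordinary cohomology. We then show that it can fail in a manifold filtered by a manifold.
\end{quote}

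\subsection{Isolated singularities}

Suppose that $X_{n-1}=\{x\}$, and put $p=\op(x)$. For an open neighbourhood $U$ of $x$, let $\Hol(U,x)$ be the space of paths $\gamma$ in $U$ with $\gamma^{-1}(x)=\{0\}$. Evaluation at $1$ is a map $e\colon\Hol(U,x)\to U\setminus\{x\}$.

\begin{proposition}\label{prop:isolated}
Set $J^k=H^k(\Hol(U,x))$ for $k>p$, and $J^k=0$ for $k\le p$. There is a long exact sequence, natural in $U$,
\[
\cdots\to\IH^k_\op(U)\to H^k(U\setminus\{x\})\xrightarrow{e^*}J^k\to\IH^{k+1}_\op(U)\to\cdots
\]
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:remove} to $\Sing(U)$. The face set $S$ has one simplex $s_a$ in each dimension $a$. By the exponential law, $L(s_a)$ is the singular complex of the space $P_a$ of maps $\phi\colon\Delta^a*\mathrm{pt}\to U$ with $\phi^{-1}(x)=\Delta^a$. In particular $P_0=\Hol(U,x)$.

Collapsing $\Delta^a$ to a vertex gives maps $P_0\to P_a$ which commute with all face maps. They are homotopy equivalences, by the linear deformation of $\Delta^a$ to that vertex. So the rows of the first page of the spectral sequence of $C^*(S;M)$ are
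\[
J^k\xrightarrow{0}J^k\xrightarrow{\mathrm{id}}J^k\xrightarrow{0}\cdots
\]
Hence $H^k(S;M)=J^k$, and $\eta$ is $e^*$.
\end{proof}

Thus condition (c) of Theorem~\ref{thm:A} holds at $x$ if and only if
\[
\varinjlim H^k(U\setminus\{x\})\longrightarrow\varinjlim H^k(\Hol(U,x))
\]
is bijective for all $k>p$.

\subsection{The example}

\begin{theorem}\label{thm:C}
There is a closed subset $\Lambda\subset\R^4$, homeomorphic to $\R$, such that the filtration $X_0=\emptyset$, $X_1=X_2=X_3=\Lambda$, $X_4=\R^4$ satisfies
\[
\IH^2_{\ov0}(X)\cong R\qquad\text{and}\qquad\mathbb H^2(X;\bQ_{\ov0})=0.
\]
\end{theorem}

\begin{proof}
Let $\Wh=\bigcap_{k\ge0} T_k\subset\R^3$ be the Whitehead continuum. Here the $T_k$ are nested solid tori, each inclusion $T_{k+1}\to T_k$ is null-homotopic, and $M_k=T_k\setminus\mathrm{int}\,T_{k+1}$ is the exterior of the Whitehead link. Let $Y=\R^3/\Wh$, with the image $y$ of $\Wh$ as its only singular point. By Andrews and Rubin \cite[Theorem 2]{AR}, $X=Y\times\R$ is homeomorphic to $\R^4$. We take $\Lambda=\{y\}\times\R$.

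By Alexander duality, $\Lambda$ separates no connected open subset of $\R^4$. Hence $\bQ_{\ov0}\cong\uR$, and $\mathbb H^2(X;\bQ_{\ov0})=0$.

We shall prove that the path components of $\Hol(Y,y)$ are weakly contractible. Then the formula for a product with a line and Proposition~\ref{prop:isolated} give
\[
\IH^2_{\ov0}(X)\cong\IH^2_{\ov0}(Y)\cong H^2(\R^3\setminus\Wh)\cong R.
\]
The last isomorphism is Alexander duality, since $\Wh$ has the \v Cech cohomology of a point.

The interior of $M_k$ has a complete hyperbolic structure of finite volume with two cusps \cite[Chapter 3]{Thu}. Hence $M_k$ is aspherical, and its two boundary tori are $\pi_1$-injective. Moreover, conjugates of the two boundary subgroups intersect trivially, because a parabolic element has only one fixed point at infinity. Put
\[
E_k=T_k\setminus\Wh=M_k\cup M_{k+1}\cup\cdots.
\]
This is a graph of aspherical spaces with injective edge groups, so it is aspherical \cite{SW}.

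We claim that a loop in $E_k$ which is freely homotopic in $E_k$ into every $E_j$, $j\ge k$, is null-homotopic in $E_k$. Indeed, the loop lies in $A=M_k\cup\dots\cup M_{j-1}$ for some $j>k$. Consider the Bass--Serre tree of the decomposition $E_k=A\cup M_j\cup E_{j+1}$. The class of the loop fixes a vertex of type $A$ and a vertex of type $E_{j+1}$. So it fixes the path between them. This path contains two edges of different types meeting at a vertex of type $M_j$. The class therefore lies in conjugates of both boundary subgroups of $M_j$, inside that vertex group. It is trivial, as claimed.

Now let $i\ge1$. A map $S^i\to\Hol(Y,y)$ amounts to a map
\[
\phi\colon S^i\times\,]0,1]\to\R^3\setminus\Wh
\]
for which there are numbers $t_k$, decreasing strictly to $0$, with $\phi(S^i\times\,]0,t_k])\subset E_k$. The map $\phi(-,t_k)$ is null-homotopic in $E_k$. For $i\ge2$ this follows from asphericity, and for $i=1$ from the claim. Extend it to a map $D^{i+1}\times\{t_k\}\to E_k$.

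The boundary of $D^{i+1}\times[t_{k+1},t_k]$ is a sphere of dimension at least $2$, now mapped to $E_k$. By asphericity the map extends over this ball, with values in $E_k$. Finally, extend over $D^{i+1}\times[t_0,1]$ by retracting it onto $(S^i\times[t_0,1])\cup(D^{i+1}\times\{t_0\})$. The sets $T_k/\Wh$ form a basis of neighbourhoods of $y$, so we have obtained an extension $D^{i+1}\to\Hol(Y,y)$. This completes the proof.
\end{proof}

\section{Blown-up cochains on small sequences}\label{sec:small}

\begin{quote}
We replace singular simplices by sequences of points, each close to the preceding ones. The theorem of \cite{CST3} then holds with no local hypothesis.
\end{quote}

\subsection{Gauges}

When all points are regular, the following construction is Godement's description of his canonical cosimplicial resolution by functions of several points \cite{God}.

\begin{definition}
A \textbf{gauge} $\gamma$ on $X$ assigns an open neighbourhood $\gamma(x_0,\dots,x_k)$ of $x_k$ to each non-empty finite sequence of points. It is \textbf{adapted} to $\op$ if each $\gamma(x)$ is an adapted neighbourhood of $x$. A sequence is \textbf{$\gamma$-small} if each of its subsequences $(y_0,\dots,y_r)$ with $r\ge1$ satisfies $y_r\in\gamma(y_0,\dots,y_{r-1})$.
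\end{definition}

Let $\gamma$ be adapted to $\op$. Along a $\gamma$-small sequence the level does not decrease, and points of equal level have equal perversity. So the $\gamma$-small sequences of points of an open set $U$ form a filtered face set $K^\gamma(U)$, with perversity $\op$. Gauges are directed by intersection, and we set
\[
\bA_\op(U)={\varinjlim}_\gamma\,\tN^*_\op(K^\gamma(U)).
\]
The gauges adapted to finitely many given perversities are cofinal. Hence $\bA_\bullet$ is a presheaf of perverse algebras.

\begin{lemma}\label{lem:glue}
Given an adapted gauge $\gamma_x$ for each $x\in X$, there is an adapted gauge $\gamma$ such that every $\gamma$-small sequence starting at $x$ is $\gamma_x$-small.
\end{lemma}

\begin{proof}
Let $\gamma(x_0,\dots,x_k)$ be the intersection of those sets $\gamma_{x_0}(\mathbf y)$ which contain $x_k$, where $\mathbf y$ runs over the non-empty subsequences of $(x_0,\dots,x_k)$. Since $\gamma(x)=\gamma_x(x)$, this gauge is adapted.

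We argue by induction on the length. Let $(x_0,\dots,x_{k+1})$ be $\gamma$-small, so that $(x_0,\dots,x_k)$ is $\gamma_{x_0}$-small. Then $x_k\in\gamma_{x_0}(\mathbf y)$ for every non-empty subsequence $\mathbf y$ of $(x_0,\dots,x_k)$. This holds by definition of a gauge if $\mathbf y$ includes the last term, and by smallness otherwise. Hence
\[
x_{k+1}\in\gamma(x_0,\dots,x_k)\subset\gamma_{x_0}(\mathbf y)
\]
for all such $\mathbf y$, as required.
\end{proof}

\begin{proposition}\label{prop:flasque}
Each $\bA^k_\op$ is a product of skyscraper sheaves. In particular, it is a flasque sheaf.
\end{proposition}

\begin{proof}
Let $z$ be a cell of a filtered face set $K$. Write $\partial z=\partial'z+\partial''z$, where $\partial''z$ is the term, if any, obtained by deleting the first vertex of the underlying simplex.

Suppose that $z$ is bad because of the index $i$. Its first vertex has level at most $i$, so deleting it does not affect the factors of index $>i$. Hence $\partial''z$ is zero or is, up to sign, a bad cell. It follows that $\tN^k_\op(K)$ is defined by the equations
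\[
\omega(z)=0\quad\text{and}\quad\omega(\partial'z)=0\qquad\text{for all bad cells }z.
\]
Each equation involves only cells with one given first vertex. Therefore
\[
\tN^k_\op(K)=\prod_{x\in K_0}\tN^k_\op(K;x),
\]
where the factor indexed by $x$ involves only the simplices starting at $x$.

Apply this to $K^\gamma(U)$. We claim that the map
\[
\bA^k_\op(U)\longrightarrow\prod_{x\in U}{\varinjlim}_\gamma\,\tN^k_\op(K^\gamma(U);x)
\]
is bijective. An element of the target has its component at $x$ defined for some gauge $\gamma_x$. By Lemma~\ref{lem:glue}, all components are defined for one gauge, which proves surjectivity. In the same way, if each component of a cochain vanishes for some gauge, they all vanish for one gauge. This proves injectivity.

Finally, the factor indexed by $x$ does not depend on $U\ni x$. Indeed, once $\gamma(x)\subset U$, every small sequence starting at $x$ lies in $U$.
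\end{proof}

\subsection{Deligne's sheaves on every filtered space}

\begin{theorem}\label{thm:D}
For every filtered space $X$, the family $\bA_\bullet$ is a perverse algebra of flasque sheaves equivalent to $\bQ_\bullet$. In particular, for every perversity $\op$ and every open set $U$,
\[
H^*(\bA_\op(U))\cong\mathbb H^*(U;\bQ_\op),
\]
compatibly with the products.
\end{theorem}

\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:compare}, with $u$ the inclusion of the constants.

Let $x\in Z_m$ with $m<n$. By Proposition~\ref{prop:flasque}, the attaching map at $x$ is the direct limit of the restrictions
\[
\IH^*_\op(K^\gamma(U))\to\IH^*_\op(K^\gamma(U\setminus X_m)),
\]
over the adapted gauges and the adapted neighbourhoods $U$ of $x$. Since $K^\gamma(U)'=K^\gamma(U\setminus X_m)$, Proposition~\ref{prop:remove}(iii) gives $(A)_\op$.

Now let $x$ be any point. A cohomology class of the stalk at $x$ comes from $\IH^*_\op(K^\gamma(U))$ for some $\gamma$ and some $U\ni x$. Put
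\[
U'=U\cap\gamma(x),\qquad\gamma'(y_0,\dots,y_r)=\gamma(y_0,\dots,y_r)\cap\gamma(x,y_0,\dots,y_r).
\]
If $\mathbf y$ is a $\gamma'$-small sequence in $U'$, then $(x,\mathbf y)$ is $\gamma$-small. So the inclusion $K^{\gamma'}(U')\to K^\gamma(U)$ extends to $w*K^{\gamma'}(U')$, by $w\mapsto x$ and $w*\mathbf y\mapsto(x,\mathbf y)$.

By Proposition~\ref{prop:cone}, the class vanishes if its degree exceeds $\op(x)$. If $x$ is regular and the degree is $0$, the class is a constant. Thus $(S)_\op$ holds and $u$ is a quasi-isomorphism. Proposition~\ref{prop:compare} gives the equivalence, and flasqueness gives the statement on sections.
\end{proof}

\begin{remark}
Theorems~\ref{thm:A} and~\ref{thm:D} give a weak morphism $\bA_\bullet\to\bN_\bullet$ on every filtered space. It is the intersection analogue of the classical map from sheaf cohomology to singular cohomology. Theorem~\ref{thm:A}(c) is the exact condition for it to be an isomorphism of sheaves in a given perversity. We claim only sufficiency for the geometric hypothesis of Theorem~\ref{thm:B}.
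\end{remark}

\begin{thebibliography}{CST4}

\bibitem[AR]{AR} J.~J. Andrews and L.~Rubin, \emph{Some spaces whose product with $E^1$ is $E^4$}, Bull. Amer. Math. Soc. \textbf{71} (1965), 675--677.

\bibitem[BF]{BF} C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 135--174.

\bibitem[CC]{CC} D.~Chataur and J.~Cirici, \emph{Sheaves of $E$-infinity algebras and applications to algebraic varieties and singular spaces}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:1811.08642.

\bibitem[CST1]{CST1} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Intersection cohomology, simplicial blow-up and rational homotopy}, Mem. Amer. Math. Soc. \textbf{254} (2018); arXiv:1205.7057.

\bibitem[CST2]{CST2} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Blown-up intersection cohomology}, Contemp. Math. \textbf{708} (2018), 45--102; arXiv:1701.00684.

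\bibitem[CST3]{CST3} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Blown-up intersection cochains and Deligne's sheaves}, Geom. Dedicata \textbf{204} (2020); arXiv:1801.02992.

\bibitem[CST4]{CST4} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Simplicial intersection homology revisited}, arXiv:2109.00261.

\bibitem[Fr1]{Fr1} G.~Friedman, \emph{Intersection homology and Poincar\'e duality on homotopically stratified spaces}, Geom. Topol. \textbf{13} (2009), 2163--2204.

\bibitem[Fr2]{Fr2} G.~Friedman, \emph{Intersection homology with general perversities}, Geom. Dedicata \textbf{148} (2010), 103--135.

\bibitem[FM]{FM} G.~Friedman and J.~E. McClure, \emph{Intersection homology duality and pairings: singular, PL, and sheaf-theoretic}, Algebr. Geom. Topol. \textbf{21} (2021); arXiv:1812.10585.

\bibitem[God]{God} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

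\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem[HS]{HS} V.~Hinich and V.~Schechtman, \emph{On homotopy limit of homotopy algebras}, Lecture Notes in Math. \textbf{1289}, Springer, 1987, 240--264.

\bibitem[Hir]{Hir} H.~Hironaka, \emph{Triangulations of algebraic sets}, Proc. Sympos. Pure Math. \textbf{29} (1975), 165--185.

\bibitem[Hov]{Hov} M.~Hovey, \emph{Intersection homological algebra}, Geom. Topol. Monogr. \textbf{16} (2009), 133--150.

\bibitem[Hug]{Hug} B.~Hughes, \emph{Stratified path spaces and fibrations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 351--384.

\bibitem[Pet]{Pet} D.~Petersen, \emph{A remark on singular cohomology and sheaf cohomology}, Math. Scand. \textbf{128} (2022); arXiv:2102.06927.

\bibitem[Qui]{Qui} F.~Quinn, \emph{Homotopically stratified sets}, J. Amer. Math. Soc. \textbf{1} (1988), 441--499.

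\bibitem[Raz]{Raz} I.~Razack, \emph{Batalin--Vilkovisky algebra structure on the Hochschild cohomology of $E_\infty$-algebras}, arXiv:2404.01323.

\bibitem[SW]{SW} P.~Scott and C.~T.~C. Wall, \emph{Topological methods in group theory}, London Math. Soc. Lecture Note Ser. \textbf{36} (1979), 137--203.

\bibitem[Sel]{Sel} Y.~Sella, \emph{Comparison of sheaf cohomology and singular cohomology}, arXiv:1602.06674.

\bibitem[Thu]{Thu} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
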